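\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Fano indices and Calabi--Yau indices]
{Fano indices of weighted projective spaces and indices of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Iw}{\mathrm I_{n,\mathrm{wps}}}
\newcommand{\It}{\mathrm I_{n,\mathrm{term}}}
\newcommand{\Il}{\mathrm I_{n,\mathrm{loc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the set of Fano indices of $n$-dimensional weighted projective spaces with canonical singularities, up to a set of density zero as $n\to\infty$. H.~Liu conjectured that, together with $1,\dots,n$, these are exactly the indices of terminal Calabi--Yau $n$-folds. We deduce that this conjecture is false in every sufficiently large dimension.
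\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{index} of a Calabi--Yau variety $X$ is the least positive integer $r$ with $rK_X\sim0$. The \emph{Fano index} of a well-formed weighted projective space $\PP(a_1,\dots,a_{n+1})$ is $a_1+\dots+a_{n+1}$. Mirror symmetry relates these two invariants. Let $s_1,s_2,\ldots=2,3,7,43,\ldots$ be the Sylvester sequence, and put $y_j=s_j-1$. Esser--Totaro--Wang \cite{etw} constructed terminal Calabi--Yau $n$-folds of index $y_n(2y_n-1)$, and Wang \cite{wang} found canonical weighted projective spaces of dimension $n$ with the same Fano index. Both examples are conjectured to be extremal.

This paper concerns the whole sets of values. Let $\Iw$ consist of $1,\dots,n$ and the Fano indices of $n$-dimensional well-formed weighted projective spaces with canonical singularities. Let $\It$ be the set of indices of terminal Calabi--Yau $n$-folds, and $\Il$ the set of Cartier indices of $K_X$ at $n$-dimensional log canonical singularities $P\in X$.

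\begin{conj}[{H.~Liu \cite[Conjecture 1.5]{liu}}]\label{conj}
For every $n\geq2$, $\Iw=\It=\Il$.
\end{conj}

\begin{rem}
In the definition of $\Il$ we take $P$ to be an lc center, as in \cite{fujino}. Without this condition, quotient singularities would give every index.
\end{rem}

Conjecture \ref{conj} holds for $n\leq3$ \cite[Proposition 4.3]{liu}. For $n=3$ the common set is $\{r\mid\varphi(r)\leq20,\ r\neq60\}$. In general, Averkov--Kr\"umpelmann--Nill \cite{akn} bounded the elements of $\Iw$ by $2y_n^2$, and Liu \cite[Theorem 1.2]{liu} proved the sharp bound $y_n(2y_n-1)$. For $n=4$, where the maximum is $3486$, Liu also found by computer that a Fano index not divisible by $2$, $3$ or $7$ is at most $\frac12$, $\frac23$ or $\frac67$ of the maximum, respectively \cite[Theorem 4.4]{liu}.

Our main result describes $\Iw$ in large dimension. For a nonempty set $J$ of positive integers with least element $j_0$, put
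$$
\tau(J)=\Big(1-\frac1{s_{j_0}}\Big)\Big(1-\sum_{j\in J\setminus\{j_0\}}\frac1{s_j}\Big),
$$
and put $\tau(\emptyset)=1$. For a positive integer $q$, let $J(q)=\{j\geq 1\mid s_j\nmid q\}$ and $\tau(q)=\tau(J(q))$.

\begin{thm}[{=Theorem \ref{thm-upper} + Theorem \ref{thm-lower}}]\label{main}
The following hold.
\begin{enumerate}
\item Let $\epsilon>0$. If $n$ is sufficiently large, then every $q\in\Iw$ satisfies $q\leq(2\tau(q)+\epsilon)y_n^2$.
\item As $n\to\infty$, all but $o(y_n^2)$ of the positive integers $q$ with $q\leq2\tau(q)y_n^2$ belong to $\Iw$.
\end{enumerate}
\end{thm}

Each integer produced in the proof of (2) is also the order of the character by which a finite group acts on the volume form of a Calabi--Yau hypersurface. Passing to subgroups shows that all its divisors are Calabi--Yau indices. Many of these divisors violate (1), and this disproves the conjecture.

\begin{cor}\label{cor-false}
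Conjecture \ref{conj} is false for every sufficiently large $n$. More precisely, fix $\epsilon>0$ and consider positive integers $r$ prime to $42$.
\begin{enumerate}
\item For large $n$, no such $r>(\frac{11}{21}+\epsilon)y_n^2$ lies in $\Iw$.
\item All but $o(y_n^2)$ of those with $r\leq\frac59y_n^2$ lie in $\It\cap\Il$.
\end{enumerate}
In particular, $(\It\cap\Il)\setminus\Iw$ has at least $(\frac4{441}-o(1))y_n^2$ elements.
\end{cor}

The number of missing indices is thus at least a fixed positive multiple of the size of $\Iw$, which we can also compute.

\begin{cor}\label{cor-count}
Put $\pi_j=(s_j-1)/s_j^2$. Then
$$
\lim_{n\to\infty}\frac{\#\Iw}{y_n^2}=2\sum_{j\geq1}\pi_j\Big(1-\sum_{i>j}\pi_i\Big)=0.981\ldots.
$$
\end{cor}

\begin{rem}
We do not compute the first dimension in which Conjecture \ref{conj} fails, and the case $n=4$ is not decided here. Our results do not contradict the equality $\It=\Il$, nor the upper bounds conjectured in \cite{etw,wang}.
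\end{rem}

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbb C$, and the terminology for singularities is that of \cite{km}. A \emph{Calabi--Yau variety} is a normal projective variety $X$ with $K_X\sim_{\mathbb Q}0$. For $t\in\R$, we write $\{t\}$ for its fractional part and $\|t\|$ for its distance to $\Z$. For a vector $x$, we write $|x|$ for the sum of its coordinates, taken with their signs.

We use Minkowski's theorem in the following form. If a lattice in $\R^l$ has no nonzero point in the box $\prod_i(-\gamma_i,\gamma_i)$, then $\prod_i\gamma_i$ is at most its covolume.

\subsection{The Sylvester sequence}
We have $y_1=1$ and $y_{j+1}=y_j(y_j+1)=s_1\cdots s_j$. The $s_j$ are pairwise coprime, and
\begin{equation}\label{eq-syl}
\sum_{i\leq j}\frac1{s_i}=1-\frac1{y_{j+1}},\qquad
\frac{y_{j+1}}{s_i}\equiv-1\pmod{s_i}\quad(i\leq j).
\end{equation}
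The congruence follows on multiplying the first identity by $y_{j+1}$. Both factors in the definition of $\tau(J)$ are at least $\frac12$, so $\tau(J)\geq\frac14$. Moreover, for every $p\geq 1$,
\begin{equation}\label{eq-trunc}
0\leq\tau(J\cap[1,p])-\tau(J)\leq1/y_{p+1}.
\end{equation}
Write $\sigma(J)=\sum_{j\in J}1/s_j$.

\begin{lem}\label{lem-tau}
If a finite set $J$ is the disjoint union of $A$, $B$ and $C$, then
$$
(1-\sigma(A))(1-\sigma(B))\prod_{i\in C}\Big(1-\frac1{s_i}\Big)^2\leq\tau(J).
$$
\end{lem}

\begin{proof}
If $1\in C$, the left side is at most $\frac14$. Otherwise we may assume by symmetry that $1\notin B$. For $i\in C$, put $x=1/s_i$ and $c=1-\sigma(B)$. Then $c\geq\frac12+x$, so $c(2-x)\geq1$, that is, $c(1-x)^2\leq c-x$. Thus moving $i$ from $C$ to $B$ does not decrease the left side, and we may assume that $C=\emptyset$.

We may now assume that $J\neq\emptyset$ and that $j_0=\min J$ lies in $A$. Then $\sigma(A)\geq1/s_{j_0}\geq\sigma(J)/2$. The function $(1-x)(1-\sigma(J)+x)$ is decreasing for $x\geq\sigma(J)/2$, and its value at $1/s_{j_0}$ is $\tau(J)$.
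\end{proof}

The next lemma goes back to Soundararajan \cite{sound}; see also \cite[Lemma 4.5]{akn}. We include a proof because we need the case of equality.

\begin{lem}\label{lem-sound}
Let $x_1\geq\dots\geq x_l\geq0$ satisfy $x_1\cdots x_j\leq1-\sum_{i\leq j}x_i$ for $1\leq j\leq l$. Then $1-\sum_{i\leq l}x_i\geq1/y_{l+1}$, with equality only if $x_i=1/s_i$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $\sum_{i\leq l}x_i\geq\sum_{i\leq l}1/s_i$. By induction on $l$, we have $\sum_{i=j}^l(x_i-1/s_i)\geq0$ for every $j$. In particular all $x_i$ are positive. Since $1/x_i$ is nondecreasing, summation by parts gives
$$
\sum_i\log(s_ix_i)\geq\sum_i\frac{x_i-1/s_i}{x_i}\geq0.
$$
On the other hand, $x_1\cdots x_l\leq1/y_{l+1}$, so the left side is at most $0$. Hence equality holds in $\log t\geq1-1/t$ for each $t=s_ix_i$, and $x_i=1/s_i$.
\end{proof}

\subsection{Weighted projective spaces}
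Let $a=(a_1,\dots,a_{n+1})$ be a primitive vector of positive integers. Put $q=|a|$ and $\beta_i=a_i/q$. For $x\in\Z^{n+1}$, put
$$
v_i(x)=|x|\beta_i-x_i.
$$
The fan of $\PP(a)$ is spanned by the faces of the simplex whose vertices are the images of the standard basis in $\Z^{n+1}/\Z a$. The space $\PP(a)$ is well-formed and canonical if and only if $0$ is the only interior lattice point of this simplex (see \cite{bb} and \cite[\S2.3]{liu}). Note that the latter condition forces the vertices to be primitive. The class of $-x$ has barycentric coordinates $\beta_i+v_i(x)$, so the criterion reads as follows.

\begin{lem}\label{lem-crit}
The space $\PP(a)$ is well-formed and canonical if and only if every $x\in\Z^{n+1}$ with $v_i(x)>-\beta_i$ for all $i$ lies in $\Z a$.
\end{lem}

We will apply Minkowski's theorem to the following lattices.

\begin{lem}\label{lem-covol}
Let $a=(a_h)_{h\in I}$ be a primitive vector of positive integers, and let $d\in\Z^I$ satisfy $q=d\cdot a>0$. Put $\beta_h=a_h/q$ and $v_h(x)=(d\cdot x)\beta_h-x_h$, so that $\sum_hd_hv_h=0$. Write $I=\{h_0\}\sqcup I'\sqcup H$, where $d_{h_0}>0$ and $H\neq\emptyset$. Put
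$$
g=\gcd(a_h\mid h\in H),\qquad T=\sum_{h\in H}\beta_h,\qquad z=\sum_{h\in H}v_h.
$$
Let $\Lambda\subset\Z^I/\Z a$ be the image of the group of those $x$ for which $(x_h)_{h\in H}$ is proportional to $(a_h)_{h\in H}$. Then $v_h=z\beta_h/T$ on $\Lambda$ for $h\in H$, and $(z,(v_h)_{h\in I'})$ embeds $\Lambda$ in $\R\times\R^{I'}$ as a lattice of covolume $d_{h_0}T/g$.
\end{lem}

\begin{proof}
If $x_h=la_h/g$ for $h\in H$, then $v_h(x)=(d\cdot x-lq/g)\beta_h$ for these $h$. This gives the first assertion. The group $\Lambda$ is torsion-free, and the vectors with $l=0$ form a subgroup $\Z^{I\setminus H}$ of index $g$. On this subgroup we have $z=(d\cdot x)T$, and $v_h-z\beta_h/T=-x_h$ for $h\in I'$. So its image has covolume $d_{h_0}T$.
\end{proof}

The case $d=(1,\dots,1)$ yields the inequalities of Pikhurko \cite{pikhurko} and Averkov \cite{averkov}.

\begin{lem}\label{lem-ps}
Assume that $\PP(a)$ is well-formed and canonical. For every nonempty proper subset $H\subset\{1,\dots,n+1\}$,
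$$
\gcd(a_h\mid h\in H)\prod_{i\notin H}\beta_i\leq\sum_{h\in H}\beta_h.
$$
\end{lem}

\begin{proof}
Take $d=(1,\dots,1)$ in Lemma \ref{lem-covol}. Since $\sum_iv_i=0$, the lattice $\Lambda$ has covolume $T/g$ in the coordinates $(v_i)_{i\notin H}$ too. Suppose that a nonzero point of $\Lambda$ satisfies $|v_i|<\beta_i$ for all $i\notin H$. After changing its sign we have $z\geq0$, which contradicts Lemma \ref{lem-crit}. Now apply Minkowski's theorem.
\end{proof}

\section{Proof of the main theorem}

The two parts of Theorem \ref{main} are proved independently. For the upper bound, we show that if $q$ is large then each of the first few numbers $q-s_ia_i$ is a nonnegative integral combination of the small weights. These relations sharpen Lemma \ref{lem-ps}. For the lower bound, we construct simplices and count their volumes.

\subsection{The upper bound}

\begin{thm}\label{thm-upper}
Let $\epsilon>0$. If $n$ is sufficiently large, then $q\leq(2\tau(q)+\epsilon)y_n^2$ for every $q\in\Iw$.
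\end{thm}

As $\tau\geq\frac14$, only the range $q\geq y_n^2/2$ matters. Throughout this subsection we fix a sequence of well-formed canonical spaces $\PP(a_1,\dots,a_{n+1})$ with
$$
a_1\geq\dots\geq a_{n+1},\qquad q\geq y_n^2/2,\qquad n\to\infty.
$$
Limits are taken along this sequence, and $n$ is always assumed to be large. For $0\leq j\leq n$, put
$$
Q_j=(\beta_1\cdots\beta_j)^{-1},\qquad T_j=\sum_{h>j}\beta_h,\qquad\lambda_j=Q_jT_j.
$$
Lemma \ref{lem-ps} gives
\begin{equation}\label{eq-basic}
\lambda_j\geq1,\qquad q\leq Q_n,\qquad\gcd(a_n,a_{n+1})\leq\lambda_{n-1}.
\end{equation}

We first determine the rough shape of the weights.

\begin{prop}\label{prop-shape}
There is an absolute constant $m_0$ such that the following hold.
\begin{enumerate}
\item $\beta_i\to1/s_i$ for each fixed $i$.
\item $T_j/\beta_j\leq100/y_j$ for $m_0+2\leq j\leq n-1$.
\item $\gcd(a_n,a_{n+1})\leq20$ and $a_n\geq y_n/4$.
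\item $Q_{n-1}\lambda_1\cdots\lambda_{n-2}\leq(1+o(1))y_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $R_j=(Q_j+1)/T_j=Q_j(Q_j+1)/\lambda_j$. Since $\beta_n\geq T_{n-1}/2$, we have
\begin{equation}\label{eq-qR}
q\leq Q_n\leq2R_{n-1}.
\end{equation}
Call $j$ \emph{good} if $j=0$ or $T_j\leq\beta_j$. In particular $n$ is good. If $j$ is good, then the sequence
\begin{equation}\label{eq-seq}
\beta_1,\ \dots,\ \beta_j,\ T_jQ_j/(Q_j+1)
\end{equation}
is nonincreasing, has product $1/R_j$, and has sum $1-1/R_j$. So Lemma \ref{lem-sound} applies and gives $R_j\leq y_{j+2}$.

For $j\geq1$, the identity $T_{j-1}=\beta_j+T_j$ gives
\begin{equation}\label{eq-mu}
\frac{T_j}{\beta_j}=\frac{\lambda_j}{Q_{j-1}},\qquad Q_j=\mu_jR_{j-1},\qquad\text{where }\ \mu_j=\frac{Q_{j-1}+\lambda_j}{Q_{j-1}+1}\geq1.
\end{equation}
Suppose that $j\geq1$ is good. Then $1\leq\lambda_j\leq Q_{j-1}$. Hence $\mu_j\leq2$, and $\mu_j^2\leq\lambda_j$ because $(Q+\lambda)^2-\lambda(Q+1)^2=(\lambda-1)(\lambda-Q^2)$. It follows that
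\begin{equation}\label{eq-rec}
R_j\leq\frac{\mu_j^2}{\lambda_j}R_{j-1}(R_{j-1}+1)\leq R_{j-1}(R_{j-1}+1).
\end{equation}

\emph{Step 1. All $j$ with $m_0\leq j\leq n$ are good.}
Choose $m_0$ such that $2^{k^2}y_{k+1}^{3/4}+1\leq y_{k+1}^{4/5}$ for all $k\geq m_0$. Suppose that some index $\geq m_0$ is not good. Then there are consecutive good indices $j<k$ with $l=k-j\geq2$ and $k\geq m_0$, such that $k,\dots,n$ are all good.

We have $T_h>T_{h-1}/2$ for $j<h<k$, and $\beta_k\geq T_{k-1}/2$. So each of $\beta_{j+1},\dots,\beta_k$ is at least $2^{-l}T_j$. Using $1/T_j\leq Q_j$, $Q_j/T_j\leq R_j\leq y_{j+2}$ and $y_{k+1}\geq y_{j+2}^{2^{l-1}}$, we get
$$
Q_k\leq2^{l^2}Q_jT_j^{-l}\leq2^{l^2}y_{j+2}^{(l+1)/2}\leq2^{k^2}y_{k+1}^{3/4}.
$$
Thus $Q_k+1\leq y_{k+1}^{4/5}$. If $k=n$, this gives $q\leq y_{n+1}^{4/5}$. If $k<n$, then $R_k+1\leq(Q_k+1)^2\leq y_{k+2}^{4/5}$. By \eqref{eq-rec} we have $R_h+1\leq(R_{h-1}+1)^2$ for $h>k$, so $R_{n-1}\leq y_{n+1}^{4/5}$ and $q\leq2y_{n+1}^{4/5}$. Both conclusions contradict $q\geq y_n^2/2$.

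\emph{Step 2. Proof of (1)--(4).}
For $m_0\leq j\leq n-1$, put $D_j=y_{j+2}/R_j$. Then $1\leq D_j\leq y_{j+2}$, and $D_{n-1}\leq5$ by \eqref{eq-qR}. For $1\leq D\leq y$ one has
$$
\frac{y(y+1)}{(y/D)(y/D+1)}=\frac{D^2(y+1)}{y+D}\geq D^{3/2}.
$$
Therefore \eqref{eq-rec} gives
\begin{equation}\label{eq-D}
D_j\geq D_{j-1}^{3/2}\,\lambda_j/\mu_j^2\geq D_{j-1}^{3/2}\qquad(m_0<j\leq n-1).
\end{equation}
So all $D_j$ are at most $5$, and $D_j\to1$ for each fixed $j\geq m_0$. Every limit point of the sequences \eqref{eq-seq} therefore attains equality in Lemma \ref{lem-sound}. This proves (1).

For $m_0<j\leq n-1$, we have $\lambda_j\leq20$ by \eqref{eq-D}, and $Q_j\geq R_{j-1}\geq y_{j+1}/5$. With \eqref{eq-mu} and \eqref{eq-basic}, this proves (2) and the first half of (3). By Lemma \ref{lem-sound}, $T_{n-1}\geq1/y_n$, so $a_n\geq qT_{n-1}/2\geq y_n/4$.

Finally, fix $m\geq m_0+2$. We have $Q_{n-1}=\mu_{n-1}y_n/D_{n-2}$ and $\mu_j\leq1+T_j/\beta_j$. So \eqref{eq-D} and (2) give
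$$
Q_{n-1}\lambda_m\cdots\lambda_{n-2}\leq y_n\prod_{j\geq m}(1+100/y_j)^2.
$$
By (1), $\lambda_j\to1$ for $j<m$. As $m$ is arbitrary, (4) follows.
\end{proof}

Put $\delta_i=q-s_ia_i$. For fixed $i$ we have $\delta_i=o(q)$. The next lemma shows that $t\delta_i$ is nearly an integer whenever the fractional parts $\{ta_h\}$ are small for all the small weights $a_h$.

\begin{lem}\label{lem-cover}
Fix $m\geq1$ and $0<\xi<1$. For $t\in\R$, let $u(t)=\sum_{h>m}\{ta_h\}$, and define $\theta_i(t)\in[-\xi,1-\xi)$ by $\theta_i(t)\equiv t\delta_i\pmod1$. If $n$ is large, then
$$
\sum_{i\leq m}\frac{\theta_i(t)}{s_i}\leq u(t)\qquad\text{for all }t\in\R.
$$
\end{lem}

\begin{proof}
Put $M=y_{m+1}$, and take $n$ so large that $(M+1)|\delta_i|<\xi q$ for $i\leq m$. By \eqref{eq-syl},
\begin{equation}\label{eq-q}
q=M\Big(\sum_{h>m}a_h-\sum_{i\leq m}\frac{\delta_i}{s_i}\Big).
\end{equation}
Suppose that $F=u(t)-\sum_i\theta_i(t)/s_i$ is negative. Note that $F>-1$. Define integers
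$$
x_h=\lfloor ta_h\rfloor\ \ (h>m),\qquad X_i=t\delta_i-\theta_i(t)\ \ (i\leq m),
$$
$$
\kappa=M\Big(\sum_{h>m}x_h-\sum_{i\leq m}\frac{X_i}{s_i}\Big).
$$
By \eqref{eq-syl}, the numbers $x_i=(\kappa-X_i)/s_i$ for $i\leq m$ are integers, and the resulting vector $x\in\Z^{n+1}$ has $|x|=\kappa$. By \eqref{eq-q}, $tq-\kappa=MF$. Thus $\kappa+1=tq+\nu$, where $\nu=1-MF\in(1,M+1)$. Then
\begin{align*}
\beta_h+v_h(x)&=\{ta_h\}+\nu\beta_h>0&&(h>m),\\
s_i(\beta_i+v_i(x))&=1-\theta_i(t)-\nu\delta_i/q>0&&(i\leq m).
\end{align*}
By Lemma \ref{lem-crit}, $x=la$ for an integer $l$. From $x_h\leq ta_h$ we get $l\leq t$. Hence $MF=(t-l)q\geq0$, a contradiction.
\end{proof}

To turn this into an exact relation we use the following lemma. It is a one-sided variant of Bohr's classical principle that a frequency whose almost periods include those of $b_1,\dots,b_l$ is an integral combination of them. What matters here is that the constants do not depend on $l$.

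\begin{lem}\label{lem-bohr}
Let $S\geq1$ and $\eta=1/(1000S^2)$. Let $b_1\geq\dots\geq b_l$ be positive integers with $l\geq2$, and put $\rho_j=(b_{j+1}+\dots+b_l)/b_j$. Assume that
$$
\rho_1+\dots+\rho_{l-2}\leq\eta,\qquad\gcd(b_{l-1},b_l)\leq\eta b_{l-1}.
$$
\begin{enumerate}
\item Let $\delta$ be an integer such that
$$
t\delta\in\Big[-\eta,\ \eta+S\sum_j\{tb_j\}\Big]+\Z\qquad\text{for all }t\in\R.
$$
Then $\delta=\sum_je_jb_j$ with integers $0\leq e_j\leq8S$.
\item If $\sum_je_jb_j=0$ with integers $|e_j|<1/\eta$, then all $e_j$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
For (2), suppose that the least $j$ with $e_j\neq0$ is at most $l-2$. Then $b_j<\rho_jb_j/\eta$, which is absurd. So the relation involves only $b_{l-1}$ and $b_l$. Then $b_{l-1}/\gcd(b_{l-1},b_l)$ divides $e_l$, so $e_l=0$ and $e_{l-1}=0$.

For (1), we use the following fact, which is immediate by induction on $k$.
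\begin{itemize}
\item[$(*)$] If $|\alpha|\leq\frac12$ and $\|k\alpha\|\leq\frac14$ for $k=1,\dots,K$, then $|K\alpha|\leq\frac14$.
\end{itemize}
Put $u_j(t)=\sum_{h\geq j}\{tb_h\}$. Say that an integer $\delta$ has property $(j,\xi)$ if $t\delta\in[-\xi,\xi+Su_j(t)]+\Z$ for all $t$. Suppose that this holds with $j\leq l-1$ and $\xi\leq6S\eta$. Whenever $Su_j(t)\leq\frac18$, we then have $t\delta\in[-\xi,\frac14]+\Z$. This applies to $0\leq t\leq1/(16Sb_j)$, since $\rho_j\leq1$. By continuity,
\begin{equation}\label{eq-size}
-b_j/2<-16S\xi b_j\leq\delta\leq4Sb_j.
\end{equation}

Assume first that $j\leq l-2$. Write $\delta=e_jb_j+\delta'$ with $|\delta'|\leq b_j/2$. By \eqref{eq-size}, $0\leq e_j\leq5S$. Take $t=k/b_j$ with $1\leq k\leq1/(8S\rho_j)$. Then $u_j(t)\leq k\rho_j$, so $\|k\delta'/b_j\|\leq\frac14$. By $(*)$,
$$
|\delta'|\leq4S\rho_jb_j.
$$
Now let $t$ be arbitrary, and choose $t'\in[t,t+1/b_j)$ with $t'b_j\in\Z$. Then
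$$
u_j(t')\leq u_{j+1}(t)+\rho_j,\qquad t'\delta\equiv t'\delta'\pmod 1,\qquad|t'\delta'-t\delta'|\leq4S\rho_j.
$$
So $\delta'$ has property $(j+1,\xi+5S\rho_j)$. Starting from $(1,\eta)$ and repeating this step, we are reduced to an integer $\delta$ with property $(l-1,\xi)$, where $\xi=6S\eta$.

Write $b=b_{l-1}$, $a=b_l$ and $g=\gcd(a,b)$. Taking $t\in\frac1g\Z$ and using $(*)$ shows that $g$ divides $\delta$. After dividing $a,b,\delta$ by $g$, we may assume that $\gcd(a,b)=1$ and $b\geq1/\eta$. Write $\delta=ea+fb$ with $|e|\leq b/2$.

For each integer $1\leq k\leq b/(8S)$ there is a $t$ with $\{tb\}=0$ and $\{ta\}=k/b$. Hence $ke/b\in[-\xi,\frac14]+\Z$. By $(*)$, the largest such $k$ satisfies $-\xi\leq ke/b\leq\frac14$. Thus $-1<-16S\xi\leq e\leq4S$, so $e\geq0$. By \eqref{eq-size}, $|f|\leq8S$.

Lastly, choose $t$ with $\{tb\}=1/(32S)$ and $\{ta\}<1/b$. The number $e\{ta\}+f/(32S)$ has absolute value less than $\frac12$ and lies in $[-\xi,\frac14]+\Z$. So it is at least $-\xi$. Therefore $f\geq-32S(\xi+4S\eta)>-1$, and $f\geq0$.
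\end{proof}

From now on we fix an integer $p\geq3$ and put $S=y_{p+1}$.

\begin{prop}\label{prop-rel}
For large $n$, there are integers $e_{ih}\geq0$, for $1\leq i\leq p<h\leq n+1$, such that
$$
\delta_i=\sum_{h>p}e_{ih}a_h,\qquad c_h:=1-\sum_{i\leq p}\frac{e_{ih}}{s_i}\geq0.
$$
For each fixed $h$, all $e_{ih}$ vanish when $n$ is large.
\end{prop}

\begin{proof}
Let $\eta=1/(1000S^2)$. By Proposition \ref{prop-shape}(2) and (3), we can fix $m>p$ such that $a_{m+1},\dots,a_{n+1}$ satisfy the assumptions of Lemma \ref{lem-bohr} for large $n$. Apply Lemma \ref{lem-cover} with this $m$ and with $\xi=\eta/S$. Since all $\theta_i(t)$ are at least $-\xi$, it gives
$$
-\xi\leq\theta_i(t)\leq s_i(u(t)+\xi),\qquad
-\xi\leq u(t)-\sum_{i\leq p}\frac{\theta_i(t)}{s_i}\leq u(t)+\xi.
$$
So Lemma \ref{lem-bohr}(1) applies to $\delta_1,\dots,\delta_p$, and also to the integer
$$
\delta_0=S\Big(\sum_{h>m}a_h-\sum_{i\leq p}\frac{\delta_i}{s_i}\Big).
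$$
We obtain $\delta_i=\sum_{h>m}e_{ih}a_h$ with $0\leq e_{ih}\leq8S$, for $0\leq i\leq p$. Put $e_{ih}=0$ for $p<h\leq m$.

We also have $\delta_0=\sum_{h>m}Sc_ha_h$, where the $Sc_h$ are integers of absolute value at most $8S^2$. By Lemma \ref{lem-bohr}(2), $Sc_h=e_{0h}\geq0$ for $h>m$. The last assertion holds because $\delta_i=o(q)$ for $1\leq i\leq p$, while $\beta_h\to1/s_h$.
\end{proof}

These relations give the promised refinement of Lemma \ref{lem-ps}.

\begin{lem}\label{lem-refined}
Let $H\subset\{p+2,\dots,n+1\}$ be nonempty. Put $g=\gcd(a_h\mid h\in H)$, $T=\sum_{h\in H}\beta_h$ and $c=T^{-1}\sum_{h\in H}c_h\beta_h$. Then, uniformly in $H$,
$$
g\prod_{i\notin H}\beta_i\leq(1+o(1))\max\{c,\tfrac14\}\,T.
$$
\end{lem}

\begin{proof}
Put $I=\{p+1,\dots,n+1\}$ and $d_h=Sc_h$. Then $d_{p+1}=S$, and $\sum_{h\in I}d_ha_h=q$ by \eqref{eq-q} with $m=p$. By \eqref{eq-syl}, $d_h\equiv e_{ih}\pmod{s_i}$. So we can extend each $x\in\Z^I$ to a vector in $\Z^{n+1}$ by
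$$
x_i=\frac1{s_i}\Big(d\cdot x-\sum_{h\in I}e_{ih}x_h\Big)\qquad(i\leq p).
$$
The extended vector has coordinate sum $d\cdot x$, and it satisfies
\begin{equation}\label{eq-vi}
v_i(x)=-\sum_{h\in I}\frac{e_{ih}}{s_i}v_h(x)\qquad(i\leq p).
\end{equation}
The extension of $(a_h)_{h\in I}$ is $a$. Hence $(a_h)_{h\in I}$ is primitive, and Lemma \ref{lem-covol} applies with $h_0=p+1$. We get a lattice $\Lambda\subset\Z^{n+1}/\Z a$, of covolume $ST/g$ in the coordinates $(z,(v_h)_{h\in I'})$, on which
\begin{equation}\label{eq-lin}
v_{p+1}+cz+\sum_{h\in I'}c_hv_h=0.
\end{equation}

We claim that no nonzero point of $\Lambda$ satisfies
\begin{equation}\label{eq-box}
|v_h|<\beta_h\ \ \text{for all }h\in I\setminus H,\qquad|z|\leq5T_p.
\end{equation}
Indeed, $0\leq e_{ih}/s_i\leq1$ because $c_h\geq0$. So for such a point and $i\leq p$, \eqref{eq-vi} gives
$$
|v_i|\leq5T_p+T_{p+1}=\frac5S+\frac1{S(S+1)}+o(1).
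$$
This is less than $\beta_i$, because $\beta_i\to1/s_i\geq y_p/S\geq6/S$. After changing the sign of the point we have $v_h\geq0$ for $h\in H$, contradicting Lemma \ref{lem-crit}.

Suppose that $c\geq\frac15$. By \eqref{eq-lin}, the last inequality in \eqref{eq-box} follows from the others, and $\Lambda$ has covolume $cST/g$ in the coordinates $(v_h)_{h\in I\setminus H}$. Minkowski's theorem gives $\prod_{h\in I\setminus H}\beta_h\leq cST/g$.

Suppose that $c<\frac15$. Consider the box given by $|z|<4\beta_{p+1}$ and $|v_h|<\beta_h$ for $h\in I'$. On this box \eqref{eq-lin} gives $|v_{p+1}|<\frac45\beta_{p+1}+T_{p+1}<\beta_{p+1}$, so \eqref{eq-box} holds. Minkowski's theorem gives $4\prod_{h\in I\setminus H}\beta_h\leq ST/g$.

In both cases it remains to multiply by $\beta_1\cdots\beta_p=(1+o(1))/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
If the theorem fails, there is a sequence as above with $q>(2\tau(q)+\epsilon)y_n^2$. Choose $p\geq3$ with $2/y_{p+1}<\epsilon$. Passing to a subsequence, we may assume that $J=J(q)\cap[1,p]$ is constant. By \eqref{eq-trunc}, it suffices to show that $q\leq(2\tau(J)+o(1))y_n^2$.

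Put $c_h'=\max\{c_h,\frac14\}$, and write $\lesssim$ for an inequality up to a factor $1+o(1)$. Lemma \ref{lem-refined}, applied to $H=\{n+1\}$, $\{n\}$ and $\{n,n+1\}$, gives
$$
a_n\lesssim c'_{n+1}Q_{n-1},\qquad a_{n+1}\lesssim c'_nQ_{n-1},\qquad q\lesssim(c'_na_n+c'_{n+1}a_{n+1})Q_{n-1}.
$$
Hence $q\lesssim2c'_nc'_{n+1}Q_{n-1}^2$.

For $i\in J$ we have $\delta_i\neq0$, since $\delta_i\equiv q\pmod{s_i}$. Choose $h(i)$ with $e_{i,h(i)}\geq1$. By Proposition \ref{prop-rel}, $h(i)\to\infty$. Let $K$ be the set of those $h(i)$ that are at most $n-1$. For $h\in K$, apply Lemma \ref{lem-refined} to $H=\{h,\dots,n+1\}$. Here $c=c_h+o(1)$ by Proposition \ref{prop-shape}(2), so $1/\lambda_{h-1}\lesssim c'_h$. Since $\#K\leq p$ and all $\lambda_j\geq1$, Proposition \ref{prop-shape}(4) gives $Q_{n-1}\lesssim y_n\prod_{h\in K}c'_h$. Therefore
$$
q\lesssim2\gamma y_n^2,\qquad\text{where }\ \gamma=c'_nc'_{n+1}\prod_{h\in K}(c'_h)^2.
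$$
If one of the numbers $c'_h$ in this product is $\frac14$, then $\gamma\leq\frac14\leq\tau(J)$. Otherwise $c'_h=c_h$ for all of them. Let $A$, $B$ and $C$ be the sets of $i\in J$ with $h(i)=n$, $h(i)=n+1$ and $h(i)\in K$, respectively. Then
$$
c_n\leq1-\sigma(A),\qquad c_{n+1}\leq1-\sigma(B),\qquad\prod_{h\in K}c_h\leq\prod_{i\in C}\Big(1-\frac1{s_i}\Big).
$$
So $\gamma\leq\tau(J)$ by Lemma \ref{lem-tau}.
\end{proof}

\subsection{The lower bound}
In this subsection $n\geq4$ and $y=y_n$.

\begin{defn}\label{def-A}
An integer $e\geq y/3$ is \emph{admissible} if $e=y(1-\sum_{i<n}u_i/s_i)$ for some integers $u_i\geq0$. Let $\mathcal A_n$ be the set of integers
$$
q=eb+e'a,
$$
where $e$ and $e'$ are admissible, $1\leq a\leq e$, $1\leq b\leq e'$, and $\gcd(a,b)=1$.
\end{defn}

For admissible $e$ we have $u_i<s_i<e$, and $e\equiv u_i\pmod{s_i}$ by \eqref{eq-syl}.

\begin{thm}\label{thm-lower}
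We have $\mathcal A_n\subset\Iw$. All but $o(y^2)$ of the positive integers $q\leq2\tau(q)y^2$ belong to $\mathcal A_n$.
\end{thm}

Take $q\in\mathcal A_n$, and let $u_i$ and $u_i'$ be the integers attached to $e$ and $e'$. In $\Z^n$, let $m_i$ be $s_i$ times the $i$-th basis vector for $i<n$, and put
$$
m_n=(u_1,\dots,u_{n-1},e-a),\qquad m_{n+1}=(u'_1,\dots,u'_{n-1},e'+b).
$$
Let $\Delta$ be the convex hull of $m_1,\dots,m_{n+1}$, and let $\mathbf 1=(1,\dots,1)$. Put
$$
w_i=\frac{q-u_ib-u_i'a}{s_i}\ \ (i<n),\qquad w_n=b,\qquad w_{n+1}=a.
$$
These are positive integers with greatest common divisor $1$. The choice $e=e'=a=y$, $b=y-1$ gives the extremal weights of \cite{wang}.

\begin{lem}\label{lem-simplex}
The polytope $\Delta$ is an $n$-simplex whose only interior lattice point is $\mathbf 1$, and the barycentric coordinates of $\mathbf 1$ are $w_j/q$. The space $\PP(w)$ is well-formed and canonical, of Fano index $q$.
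\end{lem}

\begin{proof}
If $\sum_j\alpha_jm_j=0$ and $\sum_j\alpha_j=0$, then eliminating $\alpha_1,\dots,\alpha_{n-1}$ gives $e\alpha_n+e'\alpha_{n+1}=0$ and $-a\alpha_n+b\alpha_{n+1}=0$. This system has determinant $q\neq0$, so $\Delta$ is an $n$-simplex. Direct substitution gives $\sum_jw_j=q$ and $\sum_jw_jm_j=q\mathbf 1$.

All $m_j$ lie in the simplex
$$
\Big\{z\in\R_{\geq0}^n\ \Big|\ \sum_{i<n}\frac{z_i}{s_i}+\frac{z_n}{2y}\leq1\Big\}.
$$
The linear form here takes the value $1-\frac1{2y}$ at $\mathbf 1$. So $\mathbf 1$ is the only interior lattice point of this simplex, and hence of $\Delta$. The vectors $m_j-\mathbf 1$ generate a sublattice of $\Z^n$ isomorphic to $\Z^{n+1}/\Z w$, in which $0$ is the only interior point of $\Delta-\mathbf 1$. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop-dense}
Fix $p\geq 1$ and a nonempty set $J\subset\{1,\dots,p\}$, and put $d=\prod_{i\leq p,\,i\notin J}s_i$. All but $o(y^2)$ of the positive multiples $q$ of $d$ with $q\leq2(\tau(J)-1/y_{p+1})y^2$ belong to $\mathcal A_n$.
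\end{prop}

\begin{proof}
Fix $0<\eta<1$ and an integer $L\geq4$. Let $D$ be the product of the primes up to $L$, and put $F=\lfloor\sqrt L\rfloor$. We take $n$ large with respect to all these data.

\emph{Step 1. Choice of $e$ and $e'$.}
Let $j_0=\min J$. For $1\leq f\leq Fd$, put
$$
e=y\Big(1-\frac1{s_{j_0}}\Big),\qquad
e'_f=y\Big(1-\sigma(J\setminus\{j_0\})-\sum_{p<i\leq n-2}\frac1{s_i}-\frac f{s_{n-1}}\Big).
$$
These integers are admissible and divisible by $d$, and
\begin{equation}\label{eq-ee}
ee'_f\geq(\tau(J)-1/y_{p+1}-o(1))y^2.
\end{equation}
Put $E=e/d$ and $E_f=e'_f/d$. The $E_f$ form an arithmetic progression whose difference $-y/(ds_{n-1})$ is prime to $d$. So there is a set $\mathcal F$ of $F$ values of $f$ with $E_f\equiv1\pmod d$.

We check that $\gcd(E,E_f)=1$ for $f\in\mathcal F$. A prime factor of $e=y_{j_0}y/s_{j_0}$ divides some $s_i$ with $i<n$ and $i\neq j_0$. If $s_i$ divides $d$, this prime does not divide $E_f$. Otherwise $e'_f\equiv1\pmod{s_i}$ when $i\leq n-2$, and $e'_f\equiv f\pmod{s_{n-1}}$. Since $f$ is bounded and the $s_i$ are pairwise coprime, $f$ is prime to $s_{n-1}$ for large $n$. So we can choose integers $a_f,b_f$ with $E_fa_f+Eb_f=1$.

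\emph{Step 2. Pairwise independence.}
For $k\in\Z$, put $x_f(k)=ka_f/(DE)\in\R/\Z$. Let $f\neq f'$ be in $\mathcal F$, and let $k$ run over the residues modulo $DE$. We claim that the points $(x_f(k),x_{f'}(k))$ become equidistributed in $(\R/\Z)^2$ as $n\to\infty$.

By Weyl's criterion, it suffices to show that $ua_f+va_{f'}\not\equiv0\pmod{DE}$ for fixed integers $(u,v)\neq(0,0)$ and large $n$. If this congruence held, then $E$ would divide $ue'_{f'}+ve'_f$. As $s_{n-2}s_{n-1}$ divides $E$, we would get
$$
u+v\equiv0\pmod{s_{n-2}},\qquad uf'+vf\equiv0\pmod{s_{n-1}}.
$$
For large $n$ both left sides vanish, so $u=v=0$. This proves the claim.

\emph{Step 3. Counting.}
Discarding at most $(3\eta+o(1))y^2$ integers, we may assume that
$$
\eta y^2\leq q\leq2(\tau(J)-1/y_{p+1}-\eta)y^2.
$$
By \eqref{eq-ee}, the interval
\begin{equation}\label{eq-int}
(0,e)\cap(q/e'_f-e,\ q/e'_f)
\end{equation}
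has length $\min\{q,2ee'_f-q\}/e'_f\geq\eta y$. Divide the range of $q$ into $O(1/\eta)$ segments of length at most $\eta y^2/20$, and fix one segment. As $q$ varies in it and $f$ varies in $\mathcal F$, each endpoint of \eqref{eq-int} moves by at most $(3\eta/20+o(1))y$. So all these intervals contain a common interval $I$ of length $\eta E/2$. Let $U\subset\R/\Z$ be the union of the arcs $(m+I/E)/D$ over the integers $m$ prime to $D$. It consists of $\varphi(D)$ arcs and has measure $\mu=\eta\varphi(D)/(2D)$.

Suppose that $q=dk$ lies in the segment and that $x_f(k)\in U$ for some $f\in\mathcal F$. Then there is an integer $m$ prime to $D$ with $a:=ka_f-mE\in I$. Put $b=kb_f+mE_f$. Then $eb+e'_fa=q$, and \eqref{eq-int} gives $0<a<e$ and $0<b<e'_f$. The substitution $(k,m)\mapsto(a,b)$ has determinant $1$. So $\gcd(a,b)=\gcd(k,m)$, which has no prime factor up to $L$. Thus $q\in\mathcal A_n$ unless $a$ and $b$ have a common prime factor greater than $L$. There are at most $y^2/L$ such pairs in $[1,y]^2$, and $(f,a,b)$ determines $q$. This excludes at most $Fy^2/L$ values of $q$ in total.

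It remains to count the $k$ for which no $x_f(k)$ lies in $U$. Equidistribution is uniform over rectangles. So by Step 2, the function $k\mapsto\#\{f\in\mathcal F\mid x_f(k)\in U\}$ has mean $F\mu+o(1)$ and variance at most $F\mu+o(1)$ over a period. By Chebyshev's inequality, it vanishes on a proportion at most $1/(F\mu)+o(1)$ of a period. The period $DE$ is $O(y)$. Summing over the segments, we find that the total number of exceptions is at most
$$
\Big(3\eta+\frac FL+\frac2{F\mu}+o(1)\Big)y^2.
$$
By Mertens' theorem, $\varphi(D)/D$ is at least a constant multiple of $1/\log L$. We conclude by letting $L\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
The inclusion follows from Lemma \ref{lem-simplex}. Fix $p$. The set $J=J(q)\cap[1,p]$ depends only on the class of $q$ modulo $y_{p+1}$, and $\tau(q)\leq\tau(J)$. The zero class contains at most $2y^2/y_{p+1}$ of the integers in question. For each other class, $J\neq\emptyset$. By Proposition \ref{prop-dense}, all but $o(y^2)$ of the exceptions in this class lie in an interval of length $2y^2/y_{p+1}$. Altogether there are at most $(4/y_{p+1}+o(1))y^2$ exceptions, and $p$ is arbitrary.
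\end{proof}

\section{Applications}

\subsection{Calabi--Yau varieties and log canonical singularities}
We now use $\Delta$ as a Newton polytope. The resulting hypersurfaces generalize the one in \cite[\S3]{etw}. That they have canonical singularities is a special case of results in \cite{acg,batyrev}; we recall the short argument. The quotient of a product with an elliptic curve is taken from \cite[Corollary 4.1]{etw}, and the passage to divisors from \cite[Lemma 2.4]{masamura}.

\begin{prop}\label{prop-cy}
Let $n\geq4$. Every positive divisor $r$ of an integer $q\in\mathcal A_n$ belongs to $\It\cap\Il$.
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{lem-simplex}. Let $W=\PP(2y/s_1,\dots,2y/s_{n-1},1,1)$. Its weights divide $2y$ and add up to $2y$, so $-K_W$ is Cartier of degree $2y$. Let $Y\in|-K_W|$ be the hypersurface
$$
\sum_{i<n}x_i^{s_i}+x_n^{e-a}x_{n+1}^{e+a}\prod_{i<n}x_i^{u_i}+x_n^{e'+b}x_{n+1}^{e'-b}\prod_{i<n}x_i^{u'_i}=0.
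$$
It contains no toric divisor. Identify the torus of $W$ with $(\mathbb C^*)^n$ by setting $x_{n+1}=1$, and put $\phi=\sum_jx^{m_j-\mathbf 1}$. Taking $-K_W$ to be the toric boundary, we have $K_W+Y=\operatorname{div}\phi$.

Let $\pi\colon V\to W$ be a toric resolution whose fan refines the normal fan of $\Delta$. The exponents of $\phi$ are affinely independent, so $\phi$ is nondegenerate for its Newton polytope. Hence the strict transform $Y_V$ is smooth and transverse to the toric strata. If $D_v$ is the toric divisor of a ray generator $v$, then
$$
\ord_{D_v}\phi=\min_j\langle v,m_j-\mathbf 1\rangle\leq-1,
$$
because $\mathbf 1$ is interior to $\Delta$. Therefore
$$
K_V+Y_V-\pi^*(K_W+Y)=\sum_v(-\ord_{D_v}\phi-1)D_v\geq0,
$$
and $(W,Y)$ is plt. By \cite[Theorem 5.50 and Proposition 5.51]{km}, $Y$ is normal and klt. It is connected because it is ample. Since $K_Y\sim0$, it is canonical.

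The space $H^0(Y,K_Y)$ is spanned by the residue $\omega$ of $\phi^{-1}\bigwedge_{i\leq n}dx_i/x_i$. The finite group
$$
G=\{g\in(\mathbb C^*)^n\mid g^{m_1}=\dots=g^{m_{n+1}}\}
$$
preserves $Y$, and $g^*\omega=g^{\mathbf 1-m_1}\omega$. The order of this character is the order of $\mathbf 1-m_1$ in $\Z^n/\langle m_j-m_1\rangle$. We have $\mathbf 1-m_1=\sum_{j\geq2}(w_j/q)(m_j-m_1)$ and $\gcd(w_n,w_{n+1})=1$, so this order is $q$. Hence some cyclic subgroup $\Gamma\subset G$ acts on $\omega$ by a character of order exactly $r$.

Let $\Gamma$ act faithfully on an elliptic curve $C$ by translations. Then it acts freely on $Y\times C$, so $X=(Y\times C)/\Gamma$ is canonical of dimension $n$. The $l$-th power of the volume form of $Y\times C$ is invariant exactly when $r$ divides $l$. So $X$ is Calabi--Yau of index $r$. A crepant terminalization of $X$, which exists by \cite[Corollary 1.4.3]{bchm}, has the same index. Thus $r\in\It$.

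Next, pull back an ample line bundle from $Y/\Gamma$ to a line bundle $\mathcal L$ on $Y$, and twist its linearization by a faithful character of $\Gamma$. Then $\Gamma$ acts on the cone $Z=\Spec\bigoplus_{l\geq0}H^0(Y,\mathcal L^l)$, freely outside the vertex. The cone is lc and its vertex is an lc center \cite[Lemma 3.1]{kollar}. The same holds for $Z/\Gamma$ by \cite[Proposition 5.20]{km}. The canonical sheaf of $Z$ is generated by $\omega\wedge dz/z$, where $z$ is a fiber coordinate, and $\Gamma$ acts on this generator by a character of order $r$. As $\Gamma$ fixes the vertex, $K_{Z/\Gamma}$ has Cartier index $r$ at its image. Thus $r\in\Il$.
\end{proof}

\subsection{Comparison of the index sets}

\begin{proof}[Proof of Corollary \ref{cor-false}]
Let $r$ be prime to $42$. Then $J(r)$ contains $1$, $2$ and $3$, so
$$
2\tau(r)\leq1-\frac13-\frac17=\frac{11}{21}.
$$
Hence (1) follows from Theorem \ref{thm-upper}. On the other hand, the least element of $J(2r)$ is $2$, and $\sum_{j\geq3}1/s_j=\frac16$. So
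$$
\tau(2r)\geq\frac23\cdot\frac56=\frac59.
$$
By Theorem \ref{thm-lower}, $2r\in\mathcal A_n$ for all but $o(y_n^2)$ of these $r$ with $r\leq\frac59y_n^2$. Now (2) follows from Proposition \ref{prop-cy}. Finally, the integers prime to $42$ have density $\frac27$, and $\frac27(\frac59-\frac{11}{21})=\frac4{441}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-count}]
By Theorem \ref{main} and \eqref{eq-trunc}, the limit is twice the limit, as $p\to\infty$, of the average of $\tau(J(q)\cap[1,p])$ over the residues $q$ modulo $y_{p+1}$. The events $s_j\nmid q$ are independent, with probabilities $1-1/s_j$. So $\min J(q)=j$ has probability $(1-1/s_j)/y_j=1/s_j$. Given this event, the mean of $\tau$ is $(1-1/s_j)(1-\sum_{i>j}\pi_i)$. Summing over $j$ gives the formula.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[ACG]{acg}
M.~Artebani, P.~Comparin, R.~Guilbot, \emph{Families of Calabi--Yau hypersurfaces in $\mathbb Q$-Fano toric varieties}, J. Math. Pures Appl. \textbf{106} (2016), 319--341.

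\bibitem[Av]{averkov}
G.~Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. \textbf{26} (2012), 515--526.

\bibitem[AKN]{akn}
G.~Averkov, J.~Kr\"umpelmann, B.~Nill, \emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. \textbf{274} (2015), 118--166.

\bibitem[Ba]{batyrev}
V.~Batyrev, \emph{The stringy Euler number of Calabi--Yau hypersurfaces in toric varieties and the Mavlyutov duality}, Pure Appl. Math. Q. \textbf{13} (2017), 1--47.

\bibitem[BCHM]{bchm}
C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BB]{bb}
A.~A.~Borisov, L.~A.~Borisov, \emph{Singular toric Fano varieties}, Mat. Sb. \textbf{183} (1992), 134--141.

\bibitem[ETW]{etw}
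L.~Esser, B.~Totaro, C.~Wang, \emph{Calabi--Yau varieties of large index}, arXiv:2209.04597.

\bibitem[Fu]{fujino}
O.~Fujino, \emph{The indices of log canonical singularities}, Amer. J. Math. \textbf{123} (2001), 229--253.

\bibitem[Ko]{kollar}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Li]{liu}
H.~Liu, \emph{On Fano indices of weighted projective spaces}, arXiv:2608.03434.

\bibitem[Ma]{masamura}
Y.~Masamura, \emph{Relations between indices of Calabi--Yau varieties and pairs}, arXiv:2312.16077.

\bibitem[Pi]{pikhurko}
O.~Pikhurko, \emph{Lattice points in lattice polytopes}, Mathematika \textbf{48} (2001), 15--24.

\bibitem[So]{sound}
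K.~Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\bibitem[Wa]{wang}
C.~Wang, \emph{Fano varieties with conjecturally largest Fano index}, arXiv:2308.06563.

\end{thebibliography}

\end{document}
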